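\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\def\ep{\varepsilon}
\def\p{\partial}
\def\Om{\Omega}
\def\R{\mathbb{R}}
\def\bi{\mathbf{i}}
\def\bk{\mathbf{k}}
\DeclareMathOperator{\dv}{div}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}

\title{Can an optimal pipe be regular?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\bf Abstract.} Henrot and Privat showed that, for a large viscosity, the cylinder does not minimize the energy dissipated by a fluid among pipes of given ends and volume. We show that this is a general property of regular pipes, that is, of pipes whose wall is $C^{1,\alpha}$ and transversal to the end planes. No regular pipe with a plane of symmetry is a critical shape. For the Stokes system and long pipes, no regular pipe of class $C^{1,1}$ is optimal, whether it is symmetric or not. For the cylinder we also remove the assumption on the viscosity. Finally, no pipe saves more than the fraction $R/L$ (radius over length) of the energy dissipated in the cylinder, and this order is sharp at every Reynolds number.

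\medskip
{\bf Keywords:} shape optimization, Navier-Stokes, edge singularities

{\bf AMS classification:} primary: 49Q10, secondary: 35Q30, 35B40, 76D05, 76D07

\section{Introduction}
A viscous fluid enters a pipe through a disc $E$ of radius $R$, with a parabolic profile. It adheres to the wall $\Gamma$ and leaves through an equal disc $S$, at distance $L$, where the traction of the Poiseuille flow is applied. The volume is that of the cylinder joining $E$ to $S$. Which wall makes the dissipated energy smallest?

Henrot and Privat \cite{HP} proved that a minimizer exists under a uniform cone condition. Their main theorem says that the cylinder is not optimal when the viscosity is large enough. Bergounioux and Privat \cite{BP} studied the Stokes problem among axisymmetric graphs and extended this negative result on the cylinder. In the other direction, Schulz \cite{Sc} proved by symmetrization that the cylinder is optimal for a variant of the problem. For the related Stokes free boundary problem, interior Lipschitz regularity of the velocity was obtained recently in \cite{DHN}. To our knowledge, these works leave open whether the optimum is some other smooth tube, what happens at small viscosity, and how much can be saved.

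We address these three questions. As in \cite{HP}, we write the optimality condition with an adjoint state $v$ and compare the two ends of the pipe. The computation of \cite{HP} relies on the explicit flow in the cylinder. Ours is local and applies to an unknown flow $u$ in an unknown domain. The field $\tilde u=u-v$ has the same inflow as $u$ and the \emph{opposite} traction at the outlet, and optimality means that $\p_nu\cdot\p_n\tilde u$ is a constant on $\Gamma$. The inlet forces this constant to be nonnegative, and the outlet forces it to be negative. Only one configuration escapes: a swirling flow along a wall which is everywhere orthogonal to the outlet. For long Stokes pipes we exclude it by inserting a small plate in the fluid.

Section \ref{sec2} contains the setting, two results of independent interest and the statement of the main theorem, which is proved in Section \ref{sec3}. Section \ref{sec4} gives the size of the saving and lists what remains open.

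\section{The shape optimization problem}\label{sec2}
We take $R$ as unit of length and the maximal inlet speed as unit of velocity. Thus $L$ stands for $L/R$ from now on. The only other parameter is the Reynolds number $\kappa\ge0$, equal to $|c|R^3/\mu$ in the notation of \cite{HP}. The Stokes system is the case $\kappa=0$.

Write $x=(x',x_3)$ and $\Pi=\{0<x_3<L\}$. Let $E$ and $S$ be the discs $|x'|\le1$ in the planes $x_3=0$ and $x_3=L$. Their boundary circles are the \emph{rims}. The class $\mathcal O$ consists of the bounded simply connected domains $\Om\subset\Pi$ with $|\Om|=\pi L$ and $\overline\Om\cap\p\Pi=E\cup S$. The wall is $\Gamma=\p\Om\cap\Pi$, and $n$ is the outer normal. Set
$$\ep(u)=\tfrac12(\nabla u+\nabla u^T),\quad \sigma(u,p)=2\ep(u)-pI,\quad U=(1-|x'|^2)e_3,\quad h=-2(x',0).$$
A \emph{flow} in $\Om$ is a weak solution $u\in H^1(\Om)^3$ of
\begin{equation}\label{NS}
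\left\{\begin{array}{l}
-\Delta u+\kappa(u\cdot\nabla)u+\nabla p=0,\quad \dv u=0\quad\text{in }\Om,\\
u=U\text{ on }E,\qquad u=0\text{ on }\Gamma,\qquad \sigma(u,p)n=h\text{ on }S.
\end{array}\right.
\end{equation}
For a rough wall, $u=0$ on $\Gamma$ means that $\chi(x_3)u\in H^1_0(\Om)^3$ for all $\chi\in C_c^\infty(0,L)$. Such fields are extended by zero to $\Pi$. We use the forms
$$a(u,w)=2\int_\Om\ep(u):\ep(w),\qquad b(u,v,w)=\int_\Om(u\cdot\nabla)v\cdot w .$$
Since flows need not be unique, we minimize over pairs:
\begin{equation}\label{P}
\min\{J(\Om,u):=a(u,u)\ :\ \Om\in\mathcal O,\ u\text{ a flow in }\Om\}.
\end{equation}
The cylinder carries the flow $U$, for which $J=2\pi L$.

Our first result needs no regularity of $\Om$. The symmetrization of cross-sections comes from \cite{Sc}. The new point is the control of the term produced by the free outlet.

\begin{theo}\label{lower}
Let $\Om\in\mathcal O$ and let $z\in H^1(\Om)^3$ be divergence-free, with $z=U$ on $E$ and $z=0$ on $\Gamma$. Then
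$$a(z,z)\ge2\pi(L-1).$$
Moreover, let $A(t)$ be the area of the section $\Om\cap\{x_3=t\}$, and let
$$\delta(t)=\int_{\{x_3=t\}}|\nabla z|^2+4A(t)-6\pi .$$
Then $\delta\ge0$. If $a(z,z)\le2\pi L$ and $L>2\pi$, then $\int_0^{L-2\pi}\delta$ is bounded by an absolute constant.
\end{theo}

\begin{proof}
Write $z=(z',z_3)$. With integrals taken over the plane $x_3=t$, set
$$D=\int|\nabla'z_3|^2,\quad I=\int(\p_3z_3)^2,\quad m=\int z_3^2,\quad y=\sqrt m,\quad e=2\int|\ep(z)|^2 .$$
The flux $\int z_3$ equals $\pi/2$, so $m>0$. The Saint-Venant and Faber-Krahn inequalities give $D\ge2\pi^3/A^2$ and $AD\ge\pi j_0^2m$, where $j_0>2.4$ is the first zero of the Bessel function $J_0$. Hence $D+4A\ge6\pi$ and $D+4A\ge4\sqrt{AD}\ge17y$. Therefore
\begin{equation}\label{del}
\delta\ge17(y-y_0)_+,\qquad y_0:=6\pi/17>\sqrt{\pi/3}=y(0).
\end{equation}

Since $\dv z=0$, we have $m'=2\int z'\cdot\nabla'z_3$. This is a continuous quadratic form of the trace of $z$ in $H^{1/2}(\R^2)$, and it vanishes at $t=0$. Differentiating it, first for smooth fields and then by density, gives $m''=2\int\p_3z'\cdot\nabla'z_3+2I\in L^1(0,L)$. Horizontal integrations by parts now yield
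$$e=\int|\nabla z|^2+m'',\qquad e\ge2\int(\dv'z')^2+2I=4I\ge4y'^2 .$$
Consequently
$$K(t):=\int_0^t(e+4A-6\pi)=\int_0^t\delta+m'(t),\qquad K(L)=a(z,z)-2\pi L.$$

Let $\eta\in\{0,1\}$ and $c=\frac12\sqrt{6\pi+\eta}$. Let $t_*$ minimize $K(t)-\eta t$ on $[0,L]$, and suppose $t_*>0$. For $t<t_*$ we have $\int_t^{t_*}y'^2\le c^2(t_*-t)$, hence $|y(t)-y(t_*)|\le c(t_*-t)$. With $\xi=(y(t_*)-y_0)_+$, this and (\ref{del}) give
\begin{equation}\label{stop}
\frac{17\xi^2}{2c}\le\int_0^{t_*}\delta=K(t_*)-2y(t_*)y'(t_*)\le K(t_*)+2c(y_0+\xi).
\end{equation}
For $\eta=0$, maximizing in $\xi$, we obtain
$$\min K\ge-2cy_0-\frac{2c^3}{17}=-\frac{15\pi}{17}\sqrt{\frac{3\pi}2}>-2\pi .$$
The bound is trivial if $t_*=0$. This proves the first claim.

Now let $\eta=1$ and $K(L)\le0$. Then $K(t_*)-t_*\le-L$, so $K(t_*)\le0$ and $t_*\ge L-2\pi$. By (\ref{stop}), $\xi$ and $\int_0^{t_*}\delta$ are bounded by absolute constants.
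\end{proof}

We call $\Om\in\mathcal O$ a \emph{regular pipe} of class $C^{1,\alpha}$, $0<\alpha\le1$, if near each point of $\overline\Gamma$ it has the form $\{\phi>0\}\cap\Pi$, where $\phi\in C^{1,\alpha}$, $\nabla\phi\ne0$, and $\nabla\phi$ is not vertical on the rims. At a point of a rim, the fluid then fills an angle $\omega\in(0,\pi)$. Put
$$H=\{w\in H^1(\Om)^3:w=0\text{ on }E\cup\Gamma\},\qquad X=\{w\in H:\dv w=0\}.$$
The form $a$ is coercive on $H$ and $\dv:H\to L^2(\Om)$ is onto, so each flow has a unique pressure in $L^2(\Om)$.

Let $G\subset O(2)$, acting on $x'$, be the group of symmetries of the pair $(\Om,u)$, and let $X_G$ be the space of $G$-invariant fields of $X$. The linearized operator $\mathcal A:X_G\to X_G'$,
$$\langle\mathcal Aw,\varphi\rangle=a(w,\varphi)+\kappa b(u,w,\varphi)+\kappa b(w,u,\varphi),$$
is Fredholm of index zero. We say that $u$ is \emph{nondegenerate} if $\mathcal A$ is injective. For $\kappa=0$ the flow is unique and nondegenerate, and it has all the symmetries of $\Om$. By the implicit function theorem, it continues for small $\kappa$ to a locally unique flow with the last two properties. This is the large viscosity regime of \cite{HP}. In the cylinder no smallness is needed.

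\begin{prop}\label{inv}
For all $\kappa\ge0$ and $L>0$, the flow $U$ in the cylinder is nondegenerate. For $L\ge1$, the norm of $\mathcal A^{-1}$ is bounded by a constant depending only on $\kappa$.
\end{prop}

\begin{proof}
We adapt to our end conditions an estimate of Wang and Xie \cite{WX} for the infinite pipe. Here $G=O(2)$, so $w\in X_G$ has the form $w_re_r+w_3e_3$, with $r=|x'|$. Suppose that $\mathcal Aw=f\in L^2$, and write $\|\cdot\|$ for the $L^2$ norm.

Extend $w$ by zero to $x_3<0$ and let $w^\eta=w(\cdot-\eta e_3)$, $\eta>0$. Then $w^\eta\in X_G$ and $a(w^\eta,w^\eta)\le a(w,w)$, so $a(w,w-w^\eta)\ge0$. Test the equation with $(w-w^\eta)/\eta$ and let $\eta\to0$:
$$\kappa\int_\Om(1-r^2)|\p_3w|^2-2\kappa\int_\Om rw_r\,\p_3w_3\le\|f\|\,\|\p_3w\| .$$
The second integral vanishes, because $r\p_3w_3=-\p_r(rw_r)$ and $rw_r=0$ for $r=0,1$. The same relation and the Cauchy-Schwarz inequality give
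$$|rw_r|^2\le\tfrac12|\log(1-r^2)|\int_0^1(1-\rho^2)|\p_3w_3|^2\rho\,d\rho .$$
Hence $\kappa\|rw_r\|^2\le C\|f\|\,\|w\|_{H^1}$. Now test with $w$. Since $b(U,w,w)\ge0$,
$$a(w,w)\le(\|f\|+2\kappa\|rw_r\|)\|w\|\le\|f\|\,\|w\|+C\kappa^{1/2}\|f\|^{1/2}\|w\|_{H^1}^{3/2}.$$
The coercivity constant of $a$ is uniform for $L\ge1$, as one sees by cutting the cylinder into pieces of length between $1$ and $2$. So $\|w\|_{H^1}\le C(1+\kappa)\|f\|$, and $\mathcal A$ is injective.

For a general $f\in X_G'$, let $w^1\in X_G$ solve $a(w^1,\cdot)=f$. Then $\mathcal A(w-w^1)$ is given by an $L^2$ field of norm at most $C\kappa\|f\|_{X_G'}$, and the previous estimate applies.
\end{proof}

We can now state the main result.

\begin{theo}\label{main}
There is an absolute constant $L_0$ with the following property. Let $u$ be a nondegenerate flow in a regular pipe $\Om$. Then $(\Om,u)$ does not solve (\ref{P}) in any of these cases:
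\begin{itemize}
\item[(a)] $(\Om,u)$ is symmetric with respect to some plane containing the axis;
\item[(b)] $\Om$ is of class $C^{1,1}$, and $\omega\ne\pi/2$ at some point of the outlet rim;
\item[(c)] $\Om$ is of class $C^{1,1}$, $\kappa=0$ and $L\ge L_0$.
\end{itemize}
In cases (a) and (b) the pair is not even critical. More precisely, there are a smooth family of $G$-equivariant diffeomorphisms $\Phi_t$, equal to the identity for $t=0$ and outside a fixed compact subset of $\Pi$, and flows $u_t$ in $\Om_t=\Phi_t(\Om)\in\mathcal O$, such that $u_t\circ\Phi_t\to u$ in $H^1$ and
$$J(\Om_t,u_t)=J(\Om,u)-t+O(t^2).$$
\end{theo}

The main theorem of \cite{HP} is case (a) for the cylinder and small $\kappa$. Proposition \ref{inv} removes the restriction on $\kappa$.

\begin{coro}
For every viscosity and every length, the energy dissipated in the cylinder decreases to first order under some smooth axisymmetric deformation which preserves the volume and the ends.
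\end{coro}

\section{Proof of the main theorem}\label{sec3}
We use freely the interior and boundary estimates for the Stokes system \cite{Ga,GM}. In particular, near a $C^{1,\alpha}$ no-slip wall, the velocities and pressures below are locally in $C^{1,\alpha'}\times C^{0,\alpha'}$, where $\alpha'=\min(\alpha,\frac12)$. They are locally in $H^2\times H^1$ if $\alpha=1$.

\subsection{The shape derivative}
Let $v\in X_G$ solve $\mathcal A^*v=2a(u,\cdot)$. By averaging over $G$, this equation holds for all test fields in $X$. So there is $q\in L^2(\Om)$ with
\begin{equation}\label{adj}
\int_\Om\sigma(v,q):\nabla\varphi+\kappa b(u,\varphi,v)+\kappa b(\varphi,u,v)=2a(u,\varphi),\qquad\varphi\in H.
\end{equation}
Set $\tilde u=u-v$ and $\tilde p=-p-q$. Then $\tilde u=u$ on $E\cup\Gamma$ and, for $\varphi\in H$,
\begin{equation}\label{pair}
\begin{aligned}
\int_\Om\sigma(u,p):\nabla\varphi&=\int_Sh\cdot\varphi-\kappa b(u,u,\varphi),\\
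\int_\Om\sigma(\tilde u,\tilde p):\nabla\varphi&=-\int_Sh\cdot\varphi+\kappa\big(b(u,u,\varphi)+b(u,\varphi,v)+b(\varphi,u,v)\big).
\end{aligned}
\end{equation}
The vectors $\p_nu$ and $\p_n\tilde u$ are tangent to $\Gamma$. We define the continuous function
$$g=\p_nu\cdot\p_n\tilde u\quad\text{on }\Gamma.$$

\begin{prop}\label{deriv}
If $g$ is not constant on $\Gamma$, the last conclusion of Theorem \ref{main} holds.
\end{prop}

\begin{proof}
Let $V\in C_c^\infty(\Pi)^3$ be $G$-equivariant, and transport the velocity-pressure formulation of (\ref{NS}) from $(I+tV)\Om$ to $\Om$. By nondegeneracy, the implicit function theorem in the $G$-invariant spaces gives a smooth branch of flows. We claim that, along this branch,
\begin{equation}\label{dJ}
dJ(V)=-\int_\Gamma g\,V\cdot n .
\end{equation}
This is the formula of \cite{HP}; we check it under our regularity assumptions. For a flow, $J=\int_\Om\mathcal L+\int_Sh\cdot v$, where
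$$\mathcal L=2\ep(u):\ep(u-v)-\kappa(u\cdot\nabla)u\cdot v+p\dv v+q\dv u .$$
By (\ref{NS}) and (\ref{adj}), this functional is stationary in $(u,p,v,q)$. So only the change of variables contributes to the derivative, and $dJ(V)=\int_\Om T_{ij}\p_jV_i$ with
$$T_{ij}=\mathcal L\,\delta_{ij}-\p_iu\cdot\frac{\p\mathcal L}{\p(\p_ju)}-\p_iv\cdot\frac{\p\mathcal L}{\p(\p_jv)} .$$
The equations give $\p_jT_{ij}=0$ in $\Om$, and $T$ is continuous up to $\Gamma$. On $\Gamma$ we have $\nabla u=\p_nu\otimes n$ and $\nabla v=\p_nv\otimes n$, whence $\mathcal L=g$ and $Tn=gn-2gn$. This proves (\ref{dJ}).

If $g$ is not constant, the linear forms (\ref{dJ}) and $\int_\Gamma V\cdot n$ are independent. Both are unchanged when $V$ is averaged over $G$. So there are equivariant fields $V_1,V_2$ with $\int_\Gamma V_1\cdot n=0$, $dJ(V_1)=-1$ and $\int_\Gamma V_2\cdot n=1$. Take $\Phi_t=I+tV_1+t_2(t)V_2$, where $t_2(t)=O(t^2)$ is chosen to keep the volume fixed.
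\end{proof}

\subsection{The Stokes system in a wedge}
No regularity of $u$ and $\tilde u$ at the rims can be taken for granted, and we must follow their singular parts. We use orthonormal coordinates $y=(y_1,y_2,s)$, with unit vectors $\bi,\mathbf j,\bk$, and polar coordinates $(r,\theta)$ for $(y_1,y_2)$. Let $W=\{0<\theta<\omega\}$ with $0<\omega<\pi$, and $W_\rho=W\cap\{|y|<\rho\}$. The velocity always vanishes on the wall $\theta=0$. On the face $\theta=\omega$ we impose zero velocity in the \emph{inlet case} and zero traction in the \emph{outlet case}.

A \emph{singular solution} of exponent $\lambda$, $\Re\lambda\ge0$, is a nonzero solution of the homogeneous Stokes problem in $W$ of the form
$$z=r^\lambda\sum_k(\log r)^kz^{(k)}(\theta),\qquad\varpi=r^{\lambda-1}\sum_k(\log r)^k\varpi^{(k)}(\theta),$$
where the sums are finite and $\varpi$ is the pressure. It splits into a plane part $(z_1,z_2,\varpi)$ and a harmonic part $z_s$. Its \emph{shear} is $\p_2z$ on the wall.

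The harmonic parts are the multiples of $r^\nu\sin\nu\theta$. Here $\nu=\pi/\omega,2\pi/\omega,\dots$ in the inlet case, and $\nu=\pi/(2\omega),3\pi/(2\omega),\dots$ in the outlet case.

For the plane part, write $(z_r,z_\theta)=r^\lambda(f',-(\lambda+1)f)$. The solutions without logarithm which vanish on the wall are spanned by
$$\begin{array}{lll}
A_\lambda:&f=\dfrac{\sin\theta\sin\lambda\theta}{2\lambda},&\varpi=-r^{\lambda-1}\sin(\lambda-1)\theta,\\[3mm]
B_\lambda:&f=\dfrac{\lambda\sin\theta\cos\lambda\theta-\cos\theta\sin\lambda\theta}{2\lambda(\lambda+1)},&\varpi=-r^{\lambda-1}\cos(\lambda-1)\theta .
\end{array}$$
Those with logarithms are spanned by the derivatives in $\lambda$. The shears of $A_\lambda$ and $B_\lambda$ are $r^{\lambda-1}\bi$ and $0$. Put
$$c_\pm=\cos\omega\cos\lambda\omega\pm\lambda\sin\omega\sin\lambda\omega,\qquad c_*=\sin\omega\cos\lambda\omega .$$
The tractions $(\sigma_{r\theta},\sigma_{\theta\theta})$ of $A_\lambda$ and $B_\lambda$ on $\theta=\omega$ are
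\begin{equation}\label{trac}
r^{\lambda-1}\big(c_-,\,-(1+\lambda)c_*\big)\qquad\text{and}\qquad r^{\lambda-1}\big((1-\lambda)c_*,\,c_+\big).
\end{equation}
Taking determinants, we recover the classical fact (see \cite{MR}) that the plane exponents are the zeros of
$$\mathcal D_0(\lambda)=\frac{\sin^2\lambda\omega}{\lambda^2}-\sin^2\omega\ \text{ (inlet)},\qquad\mathcal D(\lambda)=\cos^2\lambda\omega-\lambda^2\sin^2\omega\ \text{ (outlet)}.$$
A vertical strip contains finitely many of them, and a simple zero produces no logarithm.

\begin{lemma}\label{roots}
In the inlet case, the only singular solutions with $\Re\lambda\le1$ are the constant pressures. In the outlet case:
\begin{itemize}
\item[(i)] the exponents with $\Re\lambda\le1$ are real and larger than $1/2$;
\item[(ii)] every singular solution has a nonzero shear;
\item[(iii)] if two plane exponents satisfy $\lambda+\lambda'=2$, then $\lambda=\lambda'=1$.
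\end{itemize}
\end{lemma}

\begin{proof}
The claims are clear for the harmonic parts. Let $\lambda=\xi+i\eta$ with $0\le\xi\le1$. We have
$$|\sin\lambda\omega|^2=\sin^2\xi\omega+\sinh^2\eta\omega\ge|\lambda|^2\sin^2\omega,$$
with equality only for $\lambda=0,1$. Also $\mathcal D_0(0)\ne0$, the zero $\lambda=1$ is simple, and $B_1$ is a constant pressure. This settles the inlet case.

(i) Suppose $\cos\lambda\omega=\pm\lambda\sin\omega$ and $\eta\ne0$. The imaginary part shows that the sign is minus, that $\xi>0$, and that $\sin\xi\omega=\eta\sin\omega/\sinh\eta\omega<\omega^{-1}\sin\omega$. The real part gives $\cos\xi\omega<0$. So $\pi/2<\xi\omega\le\omega$, and $\sin\xi\omega\ge\sin\omega>\omega^{-1}\sin\omega$, a contradiction. For real $\lambda\le1/2$ we have $\cos\lambda\omega\ge\cos\frac\omega2>\frac12\sin\omega$, so $\mathcal D(\lambda)>0$.

(ii) The coefficient of the highest power of $\log r$ is itself a singular solution. If its shear vanished, it would be a multiple of $B_\lambda$. But $B_\lambda$ is never traction-free. Indeed $c_+=1$ for $\lambda=1$, while $c_*=0$ implies $c_+=\pm\lambda\sin\omega\ne0$.

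(iii) Otherwise, by (i), the two exponents are $1\pm t$ with $0<t<1/2$. The sum and the difference of the equations $\mathcal D(1\pm t)=0$ read
$$\cos2\omega\cos^2t\omega=t^2\sin^2\omega,\qquad\cos\omega\sin t\omega\cos t\omega=-t\sin\omega .$$
The second one forces $\omega>\pi/2$. Squaring it and using the first gives $\cos^2\omega\sin^2t\omega=\cos2\omega$, that is, $\cos^2\omega\cos^2t\omega=\sin^2\omega$. Hence $\sin t\omega=t$. But $\sin t\omega\ge2t\omega/\pi>t$.
\end{proof}

In the outlet case we also need a solution with constant traction. By (\ref{trac}), $Y_\lambda=c_+A_\lambda+(1+\lambda)c_*B_\lambda$ has traction $r^{\lambda-1}(\mathcal D(\lambda),0)$ and shear $c_+r^{\lambda-1}\bi$. We have $\mathcal D(1)=\cos2\omega$. If this number vanishes, then $\mathcal D'(1)=-\omega\sin2\omega-1\ne0$. Define
$$Z^1=\frac{2Y_1}{\cos2\omega}\ \text{ if }\cos2\omega\ne0,\qquad Z^1=\frac{2\,\p_\lambda Y_\lambda|_{\lambda=1}}{\mathcal D'(1)}\ \text{ otherwise}.$$
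Then $Z^1$ has traction $(2,0)$. Its shear is $Q(\log r)\bi$ for a real polynomial $Q$, and
\begin{equation}\label{Q}
Q=\frac2{\cos2\omega}\ \text{ if }\cos2\omega\ne0,\qquad\deg Q=1\ \text{ otherwise}.
\end{equation}

We now consider pairs $Z=(z,\varpi)\in H^1\times L^2$ in $W_1$, with $z=0$ on the no-slip faces, which satisfy
\begin{equation}\label{wedge}
\dv z=d,\qquad\int\sigma(Z):\nabla\varphi=\int(F:\nabla\varphi+f\cdot\varphi)
\end{equation}
for all $\varphi$ vanishing on the no-slip faces and near $|y|=1$. Write $[\,\cdot\,]_{k,\rho}$ for the $L^k$ norm on $W_\rho$ with normalized measure, and set
$$N_\rho(Z)=[\nabla z]_{2,\rho}+[\varpi]_{2,\rho},\qquad M_\rho=[F]_{2,\rho}+[d]_{2,\rho}+\rho[f]_{3/2,\rho}.$$
We call $\beta\in(-\frac12,\frac32)$ \emph{admissible} if it is not the real part of an exponent. We denote by $\mathcal S_\beta$ the finite-dimensional space of real sums of singular solutions with $\Re\lambda<\beta$.

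We use Kondrat'ev's theorem in a plane sector \cite{Ko,KMR,MR}, in the following form. Say that a function has \emph{order} $\gamma$ if its product with $r^{-\gamma-1}$ is square integrable near the vertex. Let $\gamma>0$ be admissible, and consider an $H^1\times L^2$ solution of the plane problem, or of the harmonic one. Assume that the force has order $\gamma-2$. Assume that the divergence and the natural boundary datum are given by functions of order $\gamma-1$ whose gradients have order $\gamma-2$. Then the solution is an element of $\mathcal S_\gamma$ plus a remainder, whose velocity has order $\gamma$ and whose velocity gradient and pressure have order $\gamma-1$. In a smaller sector, both terms are bounded in terms of the data and of the $H^1\times L^2$ norm.

\begin{lemma}\label{exp}
If $\beta$ is admissible and $M_\rho=O(\rho^{\beta-1})$, there is $\Sigma\in\mathcal S_\beta$ such that $N_\rho(Z-\Sigma)=O(\rho^{\beta-1})$ as $\rho\to0$.
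\end{lemma}

\begin{proof}
If the test fields are not required to vanish near $|y|=\rho$, problem (\ref{wedge}) in $W_\rho$ is well posed, by Korn's inequality and the surjectivity of the divergence. By scaling, its solution $Z^\rho$ satisfies $N_\rho(Z^\rho)\le CM_\rho$. Fix an admissible $\beta'>\beta$ with $\beta'\ge1/2$ and $\mathcal S_{\beta'}=\mathcal S_\beta$.

\emph{Zero data.} Apply the well-posedness to difference quotients in $s$ of $Z$ multiplied by a cut-off function. By induction, each $\p_s^kZ$ is bounded in $H^1\times L^2(W_{3/4})$ by $C_kN_1(Z)$. The same then holds on each section $s=\mathrm{const}$, $|s|\le\frac12$, $r<\frac12$. On such a section, with $z'=(z_1,z_2)$,
$$-\dv'\sigma(z',\varpi)=\p_s^2z'+\nabla'\p_sz_s,\quad\dv'z'=-\p_sz_s,\quad-\Delta'z_s=\p_s^2z_s-\p_s\varpi .$$
In the outlet case we also have $\sigma(z',\varpi)n=0$ and $\p_nz_s=-\p_sz'\cdot n$ on $\theta=\omega$. The derivatives $\p_s^kZ$ satisfy the same equations.

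If all the $\p_s^kz$ have order $\gamma$, with gradients and pressures of order $\gamma-1$, these data allow Kondrat'ev's theorem up to $\gamma+1$. By Hardy's inequality we may start from $\gamma=0$. A first application gives $\gamma=1/2$, because $\mathcal S_{1/2}=\{0\}$. A second one gives $Z(\cdot,s)=\Sigma(s)+{}$a remainder of order $\beta'$. The map $s\mapsto\Sigma(s)\in\mathcal S_\beta$ is Lipschitz, since the same estimates hold for difference quotients in $s$. The terms $\p_sz$ and $\Sigma(s)-\Sigma(0)$ contribute $O(t^{1/2})$ to $N_t$. Hence
\begin{equation}\label{decay}
N_t(Z-\Sigma(0))\le Ct^{\beta'-1}N_1(Z)\qquad\text{for small }t.
\end{equation}

\emph{General data.} We use Campanato's iteration. Let $\Theta(\rho)=\min_{\Sigma\in\mathcal S_\beta}N_\rho(Z-\Sigma)$. Applying (\ref{decay}), rescaled, to $Z-\Sigma-Z^\rho$ gives
$$\Theta(t\rho)\le Ct^{\beta'-1}\Theta(\rho)+C_tM_\rho .$$
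Fix $t$ with $Ct^{\beta'-\beta}\le1/2$ and iterate. This yields $\Theta(\rho)=O(\rho^{\beta-1})$. If $\Sigma_k$ realizes $\Theta(\rho_k)$, $\rho_k=2^{-k}$, then $N_{\rho_k}(\Sigma_k-\Sigma_{k-1})\le C\rho_k^{\beta-1}$. On $\mathcal S_\beta$ we have $N_\rho\le C(\rho/\rho')^{\beta''-1}N_{\rho'}$ for $\rho'\le\rho$, with some $\beta''<\beta$. Therefore
$$\sum_{k>j}N_{\rho_j}(\Sigma_k-\Sigma_{k-1})\le C\rho_j^{\beta''-1}\sum_{k>j}\rho_k^{\beta-\beta''}\le C\rho_j^{\beta-1},$$
and $\Sigma=\lim\Sigma_k$ has the required property.
\end{proof}

\subsection{The optimality condition at the two rims}
Let $x_*$ be a point of a rim. Take it as origin, with $\bk$ tangent to the rim and $W$ the tangent wedge of $\Om$. Using $\phi$, $x_3$ and $s$ as local coordinates, we get a $C^{1,\alpha}$ diffeomorphism $\Psi$ which maps $W$ onto $\Om$ near the origin, preserves $s$, and satisfies $D\Psi(0)=I$. Put
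$$Z=(z,\varpi)=(u,p)\circ\Psi,\qquad\tau(t)=\p_2z(t,0,0),$$
and define $\tilde Z$, $\tilde\tau$ in the same way. At the point $\Psi(t,0,0)$, the vectors $\p_nu$ and $\p_n\tilde u$ are $-\tau$ and $-\tilde\tau$ times a scalar $1+O(t^\alpha)$. So, if $g$ equals a constant $\Lambda$ near $x_*$,
\begin{equation}\label{lim}
\tau(t)\cdot\tilde\tau(t)\to\Lambda\qquad(t\to0).
\end{equation}

We first estimate the data produced by transporting (\ref{pair}) to $W$. Suppose that
\begin{equation}\label{hyp}
N_\rho(Z)=O(\rho^{\gamma-1}),\qquad N_\rho(\tilde Z)=O(\rho^{\gamma_0-1}),\qquad-\tfrac12\le\gamma_0\le\gamma<1 .
\end{equation}
This always holds with $\gamma=\gamma_0=-1/2$. The change of variables creates terms $F,d$ bounded by $C|y|^\alpha(|\nabla z|+|\varpi|)$. The terms with $\kappa$ have the form $F=O(|z||z-\tilde z|)$ and $f=O((|z|+|\tilde z|)|\nabla z|)$, and Sobolev's inequality gives $[z]_{6,\rho}+[\tilde z]_{6,\rho}=O(\rho^{\gamma_0})$. Together, these terms contribute
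\begin{equation}\label{data}
M_\rho=O(\rho^{\gamma+\alpha-1}+\rho^{2\gamma_0})
\end{equation}
to the equation for $Z$. The same holds with $Z$ and $\tilde Z$ exchanged.

These bounds have pointwise versions in the half-balls of center $(t,0,0)$ and radius $\frac14t\sin\omega$, which meet only the wall. Indeed $t^{-\gamma_0}u(t\,\cdot)$ and $t^{-\gamma_0}\tilde u(t\,\cdot)$ have bounded energy and solve the equations with Reynolds number $\kappa t^{1+\gamma_0}$. They are therefore bounded in $C^{1,\alpha'}$, with pressures bounded in $C^{0,\alpha'}$. The linear Schauder estimate then bounds $\nabla z$ and $\varpi$ by $Ct^{\gamma-1}$ in the scaled $C^{0,\alpha'}$ norm. So (\ref{data}) holds for the scaled $C^{0,\alpha'}$ norms of $F,d$ and for $t\sup|f|$. One more Schauder estimate shows that, whenever Lemma \ref{exp} is applied with these data, the gradient of the remainder is $O(t^{\beta-1})$ at $(t,0,0)$.

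\begin{prop}\label{in}
If $g=\Lambda$ near a point of the inlet rim, then $\Lambda\ge0$.
\end{prop}

\begin{proof}
The Lipschitz field $U\circ\Psi(y_2\cot\omega,y_2,s)$ has the boundary values of $z$ and $\tilde z$. Subtracting it adds $O(1)$ to $M_\rho$. There is no exponent with $\Re\lambda<1$. So Lemma \ref{exp} and (\ref{data}) let us increase $\gamma=\gamma_0$ in (\ref{hyp}) by steps of size up to $\alpha'$, until we reach any given $1-\eta<1$. In particular $\tau=O(t^{-\eta})$.

Choose $\delta\in(0,\alpha'/2)$ such that $1$ is the only exponent with real part at most $1+\delta$, and take $\eta<\delta$. The difference $Z-\tilde Z$ has zero boundary values and data $O(\rho^{\alpha-\eta})$. Apply Lemma \ref{exp} with $\beta=1+\delta$. Since $\Sigma$ is a constant pressure, we get $\tau-\tilde\tau=O(t^\delta)$. Thus $\tau\cdot\tilde\tau=|\tau|^2+O(t^{\delta-\eta})$, and (\ref{lim}) gives the result.
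\end{proof}

\begin{prop}\label{out}
Assume that $g=\Lambda$ near a point $x_*$ of the outlet rim.
\begin{itemize}
\item[(i)] If $\Om$, $u$ and $\tilde u$ are symmetric with respect to the plane containing $x_*$ and the axis, then $\Lambda\le-4$.
\item[(ii)] If $\alpha=1$ and $\omega\ne\pi/2$, then $\Lambda\le-4$.
\item[(iii)] If $\alpha=1$ and $\omega=\pi/2$, there are points of $\Gamma$ tending to $x_*$, and unit tangent vectors $\bk'$ at these points, along which $(\p_nu\cdot\bk')(\p_n\tilde u\cdot\bk')\to\Lambda+4$.
\end{itemize}
Only the equations (\ref{pair}) near $x_*$ are used.
\end{prop}

\begin{proof}
We write $\int_Sh\cdot\varphi=\int_\Om h\cdot\p_3\varphi$. The vector $h(x_*)$ has length $2$ and points towards the axis, so it is the traction of $Z^1$. Hence $Z-Z^1$ and $\tilde Z+Z^1$ solve (\ref{wedge}). The additional data are $O(|y|^\alpha)$ and are absorbed in (\ref{data}). Since $\mathcal S_{1/2}=\{0\}$ and $N_\rho(Z^1)=O(|\log\rho|)$, finitely many applications of Lemma \ref{exp} give (\ref{hyp}) with $\gamma=\gamma_0=1/2$.

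From now on, if $N_\rho(Z)=O(\rho^{\gamma-1})$ with $\frac12\le\gamma<1$, and if $\beta\le\gamma+\alpha$ is admissible, we have
\begin{equation}\label{tau}
\tau(t)=\Big(Q(\log t)+\sum_{\Re\lambda<\beta}t^{\lambda-1}Q_\lambda(\log t)\Big)\bi+k\,t^{\nu-1}\bk+O(t^{\beta-1}).
\end{equation}
The sum is over the plane exponents, the $Q_\lambda$ are polynomials, $k\in\R$ and $\nu=\pi/(2\omega)$. The other harmonic exponents exceed $3/2$. The polynomial $Q_1$ is constant, and it is zero unless $\cos2\omega=0$. The same statement holds for $\tilde Z$, with coefficients $\tilde Q_\lambda,\tilde k$ and with $-Q$ in place of $Q$. By (\ref{Q}), the polynomial
\begin{equation}\label{prod}
(Q+Q_1)(-Q+\tilde Q_1)
\end{equation}
is either the constant $-4/\cos^22\omega$, or of degree two.

(i) The vectors $\tau$ and $\tilde\tau$ are tangent to $\Gamma$ and lie in the plane of symmetry $s=0$. They are thus collinear, and $|\tau\cdot\tilde\tau|=|\tau||\tilde\tau|$.

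Start from $\gamma=1/2$ and choose an admissible $\beta\ne1$ in $(\gamma+\alpha'/2,\gamma+\alpha')$. If the term $\Sigma$ of Lemma \ref{exp} contains an exponent smaller than $1$, then $|\tau|\to\infty$ by Lemma \ref{roots} (i), (ii). If it does not and $\beta<1$, then $\Sigma=0$, and we start again with $\gamma=\beta$. After finitely many steps we find that
$$\text{either}\quad|\tau|\to\infty\qquad\text{or}\quad\tau=(Q+Q_1)(\log t)\,\bi+o(1).$$
The corresponding alternative holds for $\tilde\tau$. In all cases $|\tau|$ and $|\tilde\tau|$ stay away from zero. By (\ref{lim}) they are both bounded. So both satisfy the second alternative, $\cos2\omega\neq0$, and $\Lambda=-4/\cos^22\omega$.

(ii), (iii) Let $\lambda_*\in(\frac12,1)$ be smaller than the real parts of all the exponents. Since $\alpha=1$, we can use (\ref{tau}) with $\gamma=1/2$ and $\beta\in(2-\lambda_*,\frac32)$. The remainders contribute $o(1)$ to the product, so that
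$$\tau\cdot\tilde\tau=\sum_\zeta t^\zeta P_\zeta(\log t)+o(1),$$
a finite sum over distinct complex numbers $\zeta$, with polynomials $P_\zeta$. No nontrivial combination of the functions $t^\zeta(\log t)^j$ with $\Re\zeta\le0$ tends to zero. So (\ref{lim}) gives $P_0\equiv\Lambda$.

By Lemma \ref{roots} (iii), $P_0$ is the polynomial (\ref{prod}) if $\nu\ne1$. It must be constant, so $\Lambda=-4/\cos^22\omega$, which proves (ii). If $\nu=1$, that is $\omega=\pi/2$, then $P_0=-4+k\tilde k$. At $\Psi(t,0,0)$ take $\bk'=\p_s\Psi/|\p_s\Psi|=\bk+O(t)$. As $\tau$ and $\tilde\tau$ are $O(t^{-1/2})$, we get $\tau\cdot\bk'\to k$ and $\tilde\tau\cdot\bk'\to\tilde k$. This proves (iii).
\end{proof}

In cases (a) and (b), Propositions \ref{in} and \ref{out} show that $g$ is not constant. Proposition \ref{deriv} then proves Theorem \ref{main} in these two cases.

\subsection{A small plate in the fluid}
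For the rest of this section $\kappa=0$ and $\alpha=1$. The flow is unique, so we write $J(\Om)$. Put $u^0=(u+\tilde u)/2$ and $w=(u-\tilde u)/2\in X$. By (\ref{pair}), $a(u^0,\varphi)=0$ and $a(w,\varphi)=\int_Sh\cdot\varphi$ for $\varphi\in X$. Thus
\begin{equation}\label{split}
J(\Om)=a(u^0,u^0)+a(w,w),\qquad g=|\p_nu^0|^2-|\p_nw|^2 .
\end{equation}
We perturb $\Om$ by a small obstacle, as in topological sensitivity analysis \cite{GS}. It is known from the study of riblets \cite{LMP} that a blade resists a cross flow more than a parallel flow. We need the ratio to be strictly larger than two.

In the half-space $y_2>0$, consider the plate $P_\ell=\{0\}\times[1,2]\times[-\ell,\ell]$. For $\xi=\xi_1\bi+\xi_s\bk$, let
$$\mathcal C(\xi)=\min\Big\{\int_{y_2>0}|\nabla\varphi|^2:\ \dv\varphi=0,\ \varphi=0\text{ on }y_2=0,\ \varphi=y_2\xi\text{ on }P_\ell\Big\}.$$
This is a positive definite quadratic form. By symmetry in $s$, it has the form $\mathcal C(\xi)=C_\perp\xi_1^2+C_\parallel\xi_s^2$.

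\begin{lemma}\label{plate}
There is $\ell$ such that $C_\perp>2C_\parallel$.
\end{lemma}

\begin{proof}
In the half-plane $y_2>0$, let $f$ minimize $\int|\nabla f|^2$ among the functions which vanish on $y_2=0$ and equal $y_2$ on $\{0\}\times[1,2]$. Call $c_0$ the minimum.

By Hardy's inequality, $f$ can be approximated by compactly supported competitors $f_1$. Subtracting a wide and distant bump, we may assume $\int f_1=0$. Then $f_1=\dv\psi$, with $\psi\in H^1_0$ of a half-disc. Let $\chi(s)$ equal $1$ on $[-\ell,\ell]$ and decrease to $0$ over a unit length. The field $\chi f_1\bk-\chi'\psi$ is admissible for $\xi=\bk$. Hence $\limsup_{\ell\to\infty}C_\parallel/(2\ell)\le c_0$.

Suppose that $C_\perp\le2C_\parallel$ for all $\ell$. Average the first two components of the minimizer for $\xi=\bi$ over $|s|<\ell$. The resulting plane fields have energy at most $2c_0+o(1)$. Their divergence is $-\frac1{2\ell}[\varphi_s]_{s=-\ell}^{s=\ell}$, which is $O(\ell^{-1/2})$ in $L^2_{\rm loc}$ by the trace theorem. A weak limit is a divergence-free plane field $\varphi$ which vanishes on $y_2=0$, equals $y_2\bi$ on the segment, and satisfies $\int|\nabla\varphi|^2\le2c_0$.

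Extend $f$ and $\varphi_1$ as odd functions of $y_2$, and $\varphi_2$ as an even one. Set
$$\varphi^*=2f\bi-\nabla(y_1f)=f\bi-y_1\nabla f .$$
Since $f$ is harmonic for $y_1\ne0$, interior estimates give $y_1\nabla^2f\in L^2$. So $y_1\nabla f$ has finite energy and zero trace on $y_1=0$. It follows that $\nabla\varphi^*\in L^2(\R^2)$, that $\dv\varphi^*=0$, and that $\varphi_1^*$ is a competitor for $c_0$. In $\R^2$, gradients and divergence-free fields are orthogonal for the Dirichlet product. Hence, for $\psi=\varphi$ and for $\psi=\varphi^*$,
$$\int_{y_2>0}\nabla\varphi^*:\nabla\psi=2\int_{y_2>0}\nabla f\cdot\nabla\psi_1=2c_0 .$$
Therefore $\int_{y_2>0}|\nabla(\varphi-\varphi^*)|^2\le0$, and $\varphi_2^*=-y_1\p_2f$ is constant on $y_2=0$. It vanishes at the origin, so $f=\p_2f=0$ on that line. By unique continuation $f\equiv0$, which is absurd.
\end{proof}

We fix such an $\ell$ and set $\Lambda_*=4C_\perp/C_\parallel-4$. This is an absolute constant larger than $4$.

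\begin{prop}\label{big}
If $\Om$ solves (\ref{P}), then $g$ is a constant $\Lambda\ge\Lambda_*$.
\end{prop}

\begin{proof}
Take $x\in\Gamma$ and an orthonormal frame at $x$ with $\mathbf j=-n$. For small $\rho$, the plate $P=x+\rho P_\ell$ is a compact convex subset of $\Om$ of measure zero, so $\Om\setminus P\in\mathcal O$. For $z=u^0$ or $z=w$, let $\varphi_z$ minimize $a(\varphi,\varphi)$ among the $\varphi\in X$ which equal $z$ on $P$. It is $a$-orthogonal to the fields of $X$ which vanish on $P$. So the two fields in (\ref{split}) for $\Om\setminus P$ are $u^0-\varphi_{u^0}$ and $w-\varphi_w$, and
$$J(\Om\setminus P)-J(\Om)=a(\varphi_{u^0},\varphi_{u^0})-a(\varphi_w,\varphi_w).$$

We claim that $\rho^{-3}a(\varphi_z,\varphi_z)\to\mathcal C(\xi)$, where $\xi=-\p_nz(x)$. The fields $z_\rho(y)=z(x+\rho y)/\rho$ tend to $y_2\xi$ in $C^1$ on a box around $P_\ell$. Let $\mathcal E$ be a bounded operator which extends divergence-free $H^1$ fields on this box to divergence-free fields with fixed compact support in $y_2>0$. Let $\varphi$ realize $\mathcal C(\xi)$, and approximate it by divergence-free fields $\varphi^j$ with compact support in $y_2>0$ (see \cite{Ga} for both facts). After rescaling, $\varphi^j+\mathcal E(\varphi-\varphi^j+z_\rho-y_2\xi)$ is a competitor for $\varphi_z$ when $\rho$ is small. This gives the upper bound. By Korn's inequality in $\Om$, the rescaled fields $\varphi_z$ then have bounded Dirichlet energy. Their weak limits are admissible for $\mathcal C(\xi)$, which gives the lower bound. We have used that $2\int|\ep(\varphi)|^2=\int|\nabla\varphi|^2$ for admissible fields.

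Minimality now implies $\mathcal C(\p_nu^0)\ge\mathcal C(\p_nw)$, that is,
\begin{equation}\label{cone}
C_\perp(\p_nu\cdot\bi)(\p_n\tilde u\cdot\bi)+C_\parallel(\p_nu\cdot\bk)(\p_n\tilde u\cdot\bk)\ge0 .
\end{equation}
By Propositions \ref{deriv} and \ref{in}, $g$ is a constant $\Lambda\ge0$. So we are in case (iii) of Proposition \ref{out}. Apply (\ref{cone}) at the points given there, with $\bk=\bk'$. The second product tends to $\Lambda+4$. The two products add up to $\Lambda$, so the first tends to $-4$. Hence $(\Lambda+4)C_\parallel\ge4C_\perp$.
\end{proof}

\subsection{End of the proof}
If no $L_0$ works in case (c), there are regular minimizers $\Om_j$ of class $C^{1,1}$ with lengths $L_j\to\infty$. We show that their constants $\Lambda_j$ tend to $4$ along a subsequence, which contradicts Proposition \ref{big}.

We have $J(\Om_j)\le2\pi L_j$. By (\ref{split}) and Theorem \ref{lower} applied to $u^0_j$, we get $a(w_j,w_j)\le2\pi$ and $\int_0^{L_j-2\pi}\delta_j\le C$. So there are slabs of unit height on which the integrals of $\delta_j$ and of $|\ep(w_j)|^2$ tend to zero. Translate them to $0<x_3<1$. In the notation of the proof of Theorem \ref{lower}, with $z=u_j^0$,
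$$\delta_j=(D+4A-6\pi)+\int\big(|\nabla z'|^2+(\p_3z_3)^2\big),\qquad D\ge2\pi^3/A^2 .$$
Hence, in the slab, $\nabla z'$ and $\p_3z_3$ tend to $0$ in $L^2$, while $A\to\pi$ and $D\to2\pi$ in $L^1(0,1)$.

Choose heights $t_j$ with $\delta_j(t_j)\to0$ and $f_j:=z_3(\cdot,t_j)\in H_0^1(O_j)$, where $O_j$ is the section of $\Om_j$. Let $T(O)=\max_{f\in H^1_0(O)}(\int f)^2/\int|\nabla f|^2$. Then $|O_j|\to\pi$ and $T(O_j)\ge\pi/8-o(1)$. The quantitative Saint-Venant inequality \cite{BDV} states that
$$\frac1{8\pi}-\frac{T(O)}{|O|^2}\ge c\,\min_B\frac{|O\triangle B|^2}{|O|^2},$$
where $c>0$ is absolute and $B$ ranges over the discs of area $|O|$. After horizontal translations we thus have $|O_j\triangle B|\to0$, where $B$ is now the unit disc.

The fields $u_j^0$ and $w_j$ vanish on most of any large box in the slab. By the Poincar\'e and Korn inequalities for such fields, $u_j^0$ is bounded in $H^1$ of the box, and $w_j\to0$ in $H^1$ of the box. A weak limit of $u_j^0$ vanishes outside a set of finite measure, so it has the form $f(x')e_3$, and $f_j\to f$ in $L^2_{\rm loc}$. Since $f_j$ is bounded in $L^2$, we have $\int_{\R^2\setminus B}|f_j|\to0$. Hence $f\in H^1_0(B)$, $\int f=\pi/2$ and $\int|\nabla f|^2\le2\pi$. This forces $f=1-|x'|^2$ in $B$. The Dirichlet energies converge, so $u_j^0$ tends strongly in $H^1$ of each box to the Poiseuille flow. As this flow does not vanish in $\Om_\infty=B\times(0,1)$ and the volumes converge, the part of $\Om_j$ in the slab tends to $\Om_\infty$ in measure.

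Fix a smooth field $V$, compactly supported in the slab, with $\int_{\Om_\infty}\dv V\ne0$. Let $z$ solve the Stokes equations and vanish on the wall. Multiply the equations by the divergence-free field
$$\operatorname{curl}(z\times V)=(V\cdot\nabla)z+\zeta,\qquad\zeta=(\dv V)z-(z\cdot\nabla)V,$$
which is tangent to the wall. We obtain the Rellich identity
$$\int_\Gamma|\p_nz|^2\,V\cdot n=\int\big(2\,\p_kV_i\,\p_iz\cdot\p_kz-|\nabla z|^2\dv V+2\nabla z:\nabla\zeta\big)=:\mathcal R(z).$$
The form $\mathcal R$ is continuous on $H^1$ of a fixed box and does not depend on the domain. By (\ref{split}), and since $|\p_nU|^2=4$ on the wall of the cylinder,
$$\Lambda_j\int_{\Om_j}\dv V=\mathcal R(u_j^0)-\mathcal R(w_j)\longrightarrow4\int_{\Om_\infty}\dv V .$$
Thus $\Lambda_j\to4<\Lambda_*$, and Theorem \ref{main} is proved.\qed

\section{The size of the saving and concluding remarks}\label{sec4}
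In the original units, Theorem \ref{lower} says that every flow in every pipe dissipates at least $1-R/L$ times the energy of the Poiseuille flow. The order $R/L$ cannot be improved.

\begin{theo}\label{gain}
For every $\kappa\ge0$ there are $\gamma>0$ and $L_1$ such that, for $L\ge L_1$,
$$2\pi L-2\pi\le\inf J\le2\pi L-\gamma .$$
The upper bound is achieved by a flow in a smooth axisymmetric pipe.
\end{theo}

\begin{proof}
It suffices to show that every sequence $L_j\to\infty$ has a subsequence along which smooth axisymmetric pipes save a fixed positive amount. Translate the cylinders so that the outlet is at $x_3=0$.

On $X$ we have $a(U,\varphi)=\int_Sh\cdot\varphi$, and the norm of this form is bounded independently of $L$. By Proposition \ref{inv}, the adjoint states $v_j$ are bounded in $H^1$. A subsequence converges weakly to an $O(2)$-invariant $H^1$ solution $v$ of the adjoint equations in the half-infinite cylinder. By local estimates, $g_j$ converges locally uniformly on the wall to $g=\p_nU\cdot\p_n(U-v)$, and $g\to4$ as $x_3\to-\infty$. By Proposition \ref{out} (i), $g$ is not constant. Choose $\Phi_t$ for this $g$ as in the proof of Proposition \ref{deriv}. It does not depend on $j$.

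Let $\mathcal P_tz=(D\Phi_t\,z/\det D\Phi_t)\circ\Phi_t^{-1}$ be the Piola transform, which preserves divergence-free fields. We look for the flow in the form $\mathcal P_t(U+w)$ with $w\in X_G$, and we use the test fields $\mathcal P_t\varphi$. This gives an equation $\mathcal F_j(t,w)=0$ in $X_G'$, smooth in $t$ and quadratic in $w$, with $\mathcal F_j(0,0)=0$ and $\p_w\mathcal F_j(0,0)=\mathcal A$.

Near $(0,0)$, the derivatives of $\mathcal F_j$ and of $J-2\pi L_j$ are bounded independently of $j$. Indeed, $t$ acts only in a fixed compact set, $U$ and $\nabla U$ are bounded, the embedding $H^1\subset L^4$ is uniform, and so is the bound on $a(U,\cdot)$. By Proposition \ref{inv}, the implicit function theorem applies with uniform constants. Formula (\ref{dJ}) gives
$$J\le2\pi L_j-t(1+o(1))+Ct^2\qquad(0\le t\le t_0),$$
where $C$ and $t_0$ do not depend on $j$, and $o(1)\to0$ as $j\to\infty$. A fixed small $t$ gives the result.
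\end{proof}

We close with the limits of these results. We do not know whether (\ref{P}) has a solution. For long Stokes pipes, Theorem \ref{main} shows that the wall of a solution must either fail to be $C^{1,1}$ up to the rims or be tangent to an end plane somewhere on a rim. For short pipes, or for $\kappa>0$, one regular $C^{1,1}$ configuration with a nondegenerate flow is not excluded. It has no plane of symmetry, its wall is orthogonal to the outlet along the whole rim, and the swirl coefficient $k$ in (\ref{tau}) vanishes nowhere on that rim, since $k\tilde k=\Lambda+4\ge4$. Finally, the constants $L_0$, $L_1$ and $\gamma$ come from compactness arguments and are not explicit.

\end{document}
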